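# An elementary proof of the energy identity for instantons on ℂ × Σ

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wehrheim proved that a finite-energy anti-self-dual SU(2) connection on ℂ × Σ has energy in 4π²ℕ₀. Her proof uses Uhlenbeck's compactness theorem and a computation of the Chern–Simons invariants of flat connections. We give a short proof that uses neither. We write down an explicit gauge transformation on S¹ × Σ and estimate the Chern–Simons integral in that gauge. The only analytic inequality needed beyond Cauchy–Schwarz is the Poincaré inequality for real functions on Σ. The same estimate shows that the energy decays at a power rate.

## 1. Introduction

Let Σ be a closed Riemann surface with a fixed metric, and give ℂ × Σ the product metric. We may assume that Σ is connected. All connections are smooth connections on the trivial SU(2)-bundle.

Identify SU(2) with the unit quaternions S³ ⊂ ℍ and 𝔰𝔲(2) with Im ℍ, and let |·| be the Euclidean norm on ℍ. Since −tr(ξ²) = 2|ξ|², the energy as normalized in [W1] is
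$$\mathcal E(\Xi)=\int_{\mathbb C\times\Sigma}|F_\Xi|^2,\qquad F_\Xi=d\Xi+\Xi\wedge\Xi .$$

**Theorem 1** (Wehrheim [W1, Theorem 1.1]). *If Ξ is an anti-self-dual connection on ℂ × Σ with $\mathcal E(\Xi)<\infty$, then $\mathcal E(\Xi)\in4\pi^2\mathbb N_0$.*

### Previous proofs

Wehrheim writes the energy as a limit of Chern–Simons integrals of connections on S¹ × Σ whose curvatures tend to zero in L². We keep this reduction. She then takes three steps.

1. Uhlenbeck's weak compactness theorem [U] produces a flat limit modulo gauge.
2. A local slice theorem and elliptic regularity make the convergence strong.
3. An analysis of isotropy groups shows that flat connections on S¹ × Σ have Chern–Simons invariant in 4π²ℤ.

The second step can be skipped, since weak W^{1,2} convergence suffices. The resulting argument is the simplest earlier proof that I know. It still rests on Uhlenbeck's theorem, and so on nonlinear elliptic gauge fixing and the patching of local gauges.

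Duncan [D] extends the method to other four-manifolds, again using Uhlenbeck compactness. A related quantization statement appears in Nishinou [N, Proposition 5.15], where it is approached through complex gauge transformations and maps to the moduli space of flat connections.

### What is new

We replace all three steps by a direct proof of one inequality. Let S¹ = ℝ/ℤ. For a connection B on S¹ × Σ, let $F_B^\Sigma$ be the restriction of its curvature to the slices {t} × Σ. The Chern–Simons integral CS is recalled in Section 2. Throughout, ‖·‖ is the L² norm, and C denotes constants depending only on Σ and its metric.

**Theorem 2.** *Every connection B on S¹ × Σ satisfies*
$$\operatorname{dist}\big(\mathrm{CS}(B),\,4\pi^2\mathbb Z\big)\le C\big(\|F_B^\Sigma\|+\|F_B\|^2\big).$$

The proof solves no partial differential equation, takes no limit of connections, and uses no information about flat connections. Theorem 1 follows in a few lines, with no decay or irreducibility assumption. Since the estimate is quantitative, it also gives the following.

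**Corollary 3.** *There is δ > 0, depending only on Σ and its metric, such that every Ξ as in Theorem 1 has energy $O(r^{-\delta})$ on {|z| > r} × Σ.*

I have not found Theorem 2, or Corollary 3 in arbitrary genus, in the literature. For flat tori, Mochizuki [M] proves sharper decay. This paper concerns SU(2), as Wehrheim's theorem does. We do not treat the variants for other groups sketched in [W1, Remark 1.2].

### The idea

If the curvature is small, the holonomy g : Σ → S³ around the circle is almost parallel. To put B in a good gauge, we want to join 1 to one of ±g through almost parallel maps. The obvious path is the segment 1 − t + tg in ℍ, projected radially to S³. It fails only where g is near −1. For the right choice of sign, the Poincaré inequality shows that this set is small.

We repair the path with a generic perturbation. The projection then costs a factor |q|⁻³, where q is the perturbed segment. This factor is bounded on average, because |q|⁻³ is locally integrable on ℍ = ℝ⁴.

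Averaging radial projections is a device of Hardt, Kinderlehrer and Lin [HKL, HL]. The Hardt–Lin extension theorem was applied to instantons in [W2]. Short paths in gauge orbits over a surface, with constants depending on the orbit, were constructed by Mrowka and Wehrheim [MW] using a slice theorem. We use none of these results.

## 2. The Chern–Simons form

Write b³ = b ∧ b ∧ b and $u^*B=u^{-1}Bu+u^{-1}du$. Put Y = [0,1] × Σ and
$$\mathrm{cs}(B)=\operatorname{Re}\big(B\wedge F_B-\tfrac13B^3\big),\qquad \mathrm{CS}(B)=\int_Y\mathrm{cs}(B).$$
We use three standard identities. Each follows by expanding and using Re(xy) = Re(yx).
$$d\,\mathrm{cs}(B)=\operatorname{Re}(F_B\wedge F_B),\tag{1}$$
$$\mathrm{cs}(A+b)=\mathrm{cs}(A)+\operatorname{Re}\big(b\wedge(F_A+F_{A+b})-\tfrac13b^3\big)+d\operatorname{Re}(b\wedge A),\tag{2}$$
$$\mathrm{cs}(u^*B)=\mathrm{cs}(B)+2\,u^*\mathrm{vol}_{S^3}+d\operatorname{Re}(B\wedge du\,u^{-1}).\tag{3}$$
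In (3) we used $\operatorname{Re}\big((u^{-1}du)^3\big)=-6\,u^*\mathrm{vol}_{S^3}$, which comes from ijk = −1.

If u : Y → S³ is constant on each end of Y, then
$$\mathrm{CS}(u^*B)-\mathrm{CS}(B)\in4\pi^2\mathbb Z.\tag{4}$$
Indeed, the boundary term from (3) vanishes. Close u up to a map S¹ × Σ → S³ by appending a path that depends on t alone, reparametrizing t to make the junctions smooth. This does not change $\int u^*\mathrm{vol}_{S^3}$, which is therefore vol(S³) = 2π² times a degree.

## 3. Proof of Theorem 2

Put $\varepsilon=\|F_B\|$ and $\sigma=\|F_B^\Sigma\|\le\varepsilon$. After rotating the circle, we may assume that $A=B|_{\{0\}\times\Sigma}$ satisfies $\|F_A\|\le\sigma$. We regard objects on Σ as t-independent objects on Y.

Let $D=d_\Sigma+[A,\cdot\,]$ act on ℍ-valued functions. It is compatible with the Euclidean metric on ℍ, and $\operatorname{Re}Dq=d_\Sigma\operatorname{Re}q$.

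### Step 1. The holonomy has almost constant real part

Define U : Y → S³ by parallel transport: $\partial_tU=-B(\partial_t)U$ and U(0) = 1. Then $U^*B=A+a$, where a has no dt-component, a(0) = 0, and $\partial_ta=U^{-1}F_B(\partial_t,\cdot)U$. Hence
$$|a|\le e:=\int_0^1|F_B|\,dt,\qquad\|e\|\le\varepsilon .$$

Let g = ±U(1)⁻¹, with the sign chosen so that the mean m of Re g over Σ is nonnegative. Since B also restricts to A at t = 1, we have a(1) = −(Dg)g⁻¹, so |Dg| ≤ e. The function f = Re g − m therefore satisfies
$$f\le\operatorname{Re}g,\qquad|f|\le2,\qquad|df|\le e,\qquad\|f\|\le C\varepsilon .\tag{5}$$
The last bound is the Poincaré inequality ‖f‖ ≤ C‖df‖ for functions of mean zero.

### Step 2. A family of paths from 1 to g

Fix, independently of B, closed coordinate squares $Q_1,\dots,Q_N\cong[0,1]^2$ in Σ and a partition of unity $\psi_1,\dots,\psi_N$ supported in their interiors.

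On $Q_j$, parallel transport a frame for A along the edge x₁ = 0, and then along the lines x₂ = const. This gives $\gamma_j:Q_j\to S^3$ such that $A_j:=\gamma_j^*A$ has the form α dx₂, with α(0, x₂) = 0. Its curvature is ∂₁α dx₁ ∧ dx₂. Integrating in x₁ gives
$$\|A_j\|\le C\|F_A\|\le C\varepsilon .$$
We extend $|A_j|$ by zero outside $Q_j$.

Let $P=\{p\in\mathbb H^N:|p_j|<1\text{ for all }j\}$, with Lebesgue measure dp normalized to total mass 1. For p ∈ P, define v : Σ → ℍ and q : Y → ℍ by
$$v=\sum_j\psi_j\,\gamma_jp_j\gamma_j^{-1},\qquad\qquad q=1-t+tg+t(1-t)f\,v .$$
Then q(0) = 1 and q(1) = g. We have |v| ≤ 1, and the identity $D(\gamma_jp_j\gamma_j^{-1})=\gamma_j[A_j,p_j]\gamma_j^{-1}$ gives $|Dv|\le C+2\sum_j|A_j|$. Together with (5), this yields
$$|q|\le2,\qquad|\partial_tq|\le4,\qquad|Dq|\le Ch,\qquad\text{where } h:=e+|f|+\sum_j|A_j| .\tag{6}$$
The function h does not depend on p, and ‖h‖ ≤ Cε.

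### Step 3. On average the paths stay away from 0

We claim that
$$\int_P|q(t,x)|^{-3}\,dp\le C\qquad\text{for every }(t,x)\in Y,\tag{7}$$
and that q has no zero on Y for almost every p. Fix (t, x) and put ρ = t(1 − t)f(x).

*Suppose |ρ| ≤ 1/8.* Since Re g ≥ f,
$$|1-t+tg|^2=(1-t)^2+t^2+2t(1-t)\operatorname{Re}g\ \ge\ \tfrac12+2\rho\ \ge\ \tfrac14 .$$
So |q| ≥ 1/2 − 1/8 for every p, and (7) holds.

*Suppose |ρ| > 1/8.* Choose j with $\psi_j(x)\ge1/N$, and fix the other components of p. Then $p_j\mapsto q(t,x)$ is a similarity of ℝ⁴ with ratio at least 1/(8N). Thus $|q|\ge|p_j-c|/(8N)$ for some c ∈ ℍ independent of $p_j$. Since 3 < 4, the integral of $|p_j-c|^{-3}$ over the unit ball is bounded uniformly in c. This proves (7).

The map q : Y × P → ℍ can vanish only in the second case, where 0 < t < 1 and q is a submersion. Its zero set is therefore a manifold of dimension dim P − 1. The projection of this set to P has measure zero, which proves the rest of the claim.

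### Step 4. The estimate

Take any p for which q has no zero, and put
$$w=q/|q|,\qquad u=Uw .$$
Then u(0) = 1 and u(1) = ±1, so (4) applies. Moreover $u^*B=w^*(A+a)=A+b$, where
$$b=\beta+\varphi\,dt,\qquad\beta=w^{-1}aw+w^{-1}Dw,\qquad\varphi=w^{-1}\partial_tw .$$
Radial projection gives $|\partial_tw|\le|\partial_tq|/|q|$ and |Dw| ≤ |Dq|/|q|. By (6) and |a| ≤ h, it follows that
$$|\varphi|\le4/|q|,\qquad|\beta|\le Ch/|q| .$$

The connection $u^*B$ restricts to A on both ends of Y, so b restricts to zero there. Also cs(A) = 0, because it is a 3-form pulled back from a surface. So (2) gives
$$\mathrm{CS}(u^*B)=\int_Y\operatorname{Re}\Big(b\wedge(F_A+u^{-1}F_Bu)-\tfrac13b^3\Big).$$
Every nonzero term of the integrand contains dt exactly once. Using (4), and then |q| ≤ 2, we obtain
$$
\begin{aligned}
\operatorname{dist}\big(\mathrm{CS}(B),4\pi^2\mathbb Z\big)
&\le C\int_Y\Big(|\varphi|\big(|F_A|+|F_B^\Sigma|\big)+|\beta|\,|F_B|+|\varphi|\,|\beta|^2\Big)\\
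&\le C\int_Y|q|^{-3}\Big(|F_A|+|F_B^\Sigma|+h\,|F_B|+h^2\Big).
\end{aligned}
$$
This holds for almost every p, and in the last integral only q depends on p. Average over P. By Fubini's theorem and (7), the factor |q|⁻³ is replaced by a constant. By Cauchy–Schwarz, what remains is at most C(σ + ε²). ∎

## 4. Proof of Theorem 1

For r ≥ 1, let $B_r$ be the pullback of Ξ under $(t,x)\mapsto(re^{2\pi it},x)$. Anti-self-duality gives $\operatorname{Re}(F_\Xi\wedge F_\Xi)=|F_\Xi|^2\,\mathrm{vol}$. By (1) and Stokes' theorem,
$$\mathrm{CS}(B_r)=\int_{\{|z|\le r\}\times\Sigma}|F_\Xi|^2\ \longrightarrow\ \mathcal E(\Xi)\qquad(r\to\infty).$$
Put
$$\eta(r)=(2\pi r)^2\int_Y|F_\Xi|^2(re^{2\pi it},x).$$
Then $\|F_{B_r}\|^2\le\eta(r)$, and in polar coordinates
$$\int_1^\infty\eta(r)\,\frac{dr}{2\pi r}\le\mathcal E(\Xi)<\infty .$$
Hence $\eta(r_k)\to0$ along some sequence $r_k\to\infty$. By Theorem 2, the distance from $\mathrm{CS}(B_{r_k})$ to 4π²ℤ tends to zero. So $\mathcal E(\Xi)\in4\pi^2\mathbb Z$, and it is nonnegative. ∎

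## 5. Proof of Corollary 3

Let $T(r)=\mathcal E(\Xi)-\mathrm{CS}(B_r)$ be the energy on {|z| > r} × Σ, so that η = −2πrT′. For large r we have T(r) ≤ 2π². Theorem 1 then gives $T(r)=\operatorname{dist}(\mathrm{CS}(B_r),4\pi^2\mathbb Z)$.

The pullback does not rescale the Σ-directions, so
$$\|F_{B_r}^\Sigma\|\le\frac{\sqrt\eta}{2\pi r}\le\eta+r^{-2}.$$
Theorem 2 now gives T ≤ K(−rT′ + r⁻²) for large r, with K ≥ 1 depending only on Σ and its metric. With δ = 1/K, this reads
$$(r^\delta T)'\le r^{\delta-3}.$$
The right side is integrable at infinity, so $r^\delta T$ is bounded. ∎
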